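\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=24mm]{geometry}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{L_{\mathrm{E},n}}
\newcommand{\roz}{L_{\mathrm{R},n}}
\newcommand{\essC}{C_{\mathrm{E}}}
\newcommand{\rozC}{C_{\mathrm{R}}}
\newcommand{\fn}{\overline f_n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{A short proof of the Esseen--Rozovskii type estimates\\ for the rate of convergence in the Lindeberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Esseen--Rozovskii type inequalities of Gabdullin, Makarenko, and Shevtsova (2018). It needs no computer and lowers every numerical constant stated in their main theorem. In particular, the constants in Esseen's (1969) and Rozovskii's (1974) inequalities are at most $2.57$. The two main tools are a sharp symmetrization inequality for truncated fourth moments and a comparison of characteristic functions that holds at all frequencies.
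\end{abstract}

\section{Introduction}

Consider independent random variables (r.v.'s) $X_1,\ldots,X_n$ with
$$
\E X_k=0,\quad \sigma_k^2\coloneqq\E X_k^2<\infty,\quad B_n^2\coloneqq\sum_{k=1}^n\sigma_k^2>0.
$$
Write $\Phi$ for the standard normal distribution function (d.f.) and put
$$
S_n\coloneqq\sum_{k=1}^nX_k,\qquad \Delta_n\coloneqq\sup_{x\in\R}\big|\Prob(S_n<xB_n)-\Phi(x)\big|,
$$
$$
L_n(z)\coloneqq\frac1{B_n^2}\sum_{k=1}^n\E X_k^2\I(|X_k|\ge zB_n),\qquad
M_n(z)\coloneqq\frac1{B_n^3}\sum_{k=1}^n\E X_k^3\I(|X_k|<zB_n),\quad z>0.
$$

By Lindeberg's theorem of 1922~\cite{Lindeberg}, $\Delta_n\to0$ as soon as $L_n(z)\to0$ for each $z>0$. In 1966 Osipov~\cite{Osipov} made this quantitative, bounding $\Delta_n$ by means of $L_n$ and the truncated absolute third moments. In 1969 Esseen~\cite{Esseen} showed that signed third moments suffice:
\begin{equation}\label{Esseen}
\Delta_n\le\frac{C}{B_n^3}\sum_{k=1}^n\sup_{0<z<\eps B_n}\Big\{\big|\E X_k^3\I(|X_k|<z)\big|+z\E X_k^2\I(|X_k|\ge z)\Big\},
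\end{equation}
with absolute constants $C=C_1$ for $\eps=\infty$ and $C=C_2$ for $\eps=1$. In 1974 Rozovskii~\cite{Rozovskii} found a bound in which the third moments of different summands may also cancel one another:
\begin{equation}\label{Rozovskii}
\Delta_n\le C_3\big(|M_n(1)|+\lambda_n(1)\big),\qquad\text{where}\quad \lambda_n(\eps)\coloneqq\sup_{0<z\le\eps}zL_n(z).
\end{equation}

In 2018 Gabdullin, Makarenko, and Shevtsova~\cite{GMS} placed these results in two families of inequalities, with the fractions
$$
\es^3(\eps,\gamma)\coloneqq\sup_{0<z\le\eps}\big\{\gamma|M_n(z)|+zL_n(z)\big\},\qquad
\roz^3(\eps,\gamma)\coloneqq\gamma|M_n(\eps)|+\lambda_n(\eps)
$$
(for $\eps=\infty$ the supremum is over all $z>0$). They obtained $C_1\le2.66$ and $C_2,C_3\le2.73$. Their proof treats small and moderate values of the fractions separately. For moderate values it relies on computer integration and optimization, repeated for each pair $(\eps,\gamma)$. The same authors later deduced weighted versions from these inequalities~\cite{GMSnatural} and found lower bounds for the constants~\cite{GMSexact}. We know of no other proof that reaches the constants of~\cite{GMS}.

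Here we prove the main theorem of~\cite{GMS}, Theorem~1 there, in the following explicit form.

\begin{theorem}\label{ThMain}
For every $\gamma>0$,
\begin{align}
\Delta_n&\le\essC(\eps,\gamma)\,\es^3(\eps,\gamma),\qquad \eps\in(0,\infty],\label{MainE}\\
\Delta_n&\le\rozC(\eps,\gamma)\,\roz^3(\eps,\gamma),\qquad \eps\in(0,\infty),\label{MainR}
\end{align}
where
$$
\essC(\eps,\gamma)\coloneqq\frac{0.07}{\gamma}+\begin{cases}2.57/\eps,&\eps<1,\\ 2.5,&\eps\ge1,\end{cases}
\qquad
\rozC(\eps,\gamma)\coloneqq\max\Big\{\frac{0.07}{\gamma},\ \frac{2.57}{\eps\wedge1}+0.07\ln(\eps\vee1)\Big\}.
$$
Both functions are finite and non-increasing in $\gamma$, and $\essC$ is non-increasing in $\eps$. They satisfy the bounds in the last column of Table~\ref{Tab}, and hence all the numerical bounds of~\cite[Theorem~1]{GMS}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
Constant&Parameters $(\eps,\gamma)$&Bound in~\cite{GMS}&Bound here\\
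\hline
$\essC$&$(1,0.72)$, $(1,1)$&$2.73$&$2.60$\\
$\essC$&$(\infty,0.97)$, $(4.35,1)$, $(\infty,1)$&$2.66$&$2.58$\\
$\essC$&$(\infty,1.43)$, $(4,1.62)$, $(2.74,3)$, $(2.56,\infty)$, $(\infty,\infty)$&$2.65$&$2.55$\\
\hline
$\rozC$&$\eps=1$, \ $\gamma\ge\gamma_*$&$2.73$&$2.57$\\
$\rozC$&$\eps=2.12$, \ $\gamma\ge\gamma_*$&$2.66$&$2.63$\\
$\rozC$&$\eps\in\{1.76,\,2.63\}$, \ $\gamma\ge0.4$&$2.70$&$2.64$\\
$\rozC$&$\eps\in\{1.21,\,5.39\}$, \ $\gamma\ge0.2$&$2.87$&$2.69$\\
\hline
\end{tabular}
\caption{The numerical assertions of~\cite[Theorem~1]{GMS}. The number $\gamma_*=0.5599\ldots$ is defined there, and $\gamma=\infty$ means the limit as $\gamma\to\infty$.}
\label{Tab}
\end{table}

The right-hand side of~\eqref{Esseen} is at least $C\es^3(\eps,1)$, so the choice $\gamma=1$ gives

\begin{corollary}
Inequalities~\eqref{Esseen} and~\eqref{Rozovskii} hold with $C_1=C_2=C_3=2.57$.
\end{corollary}

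\begin{remark}
Theorem~1 of~\cite{GMS} states no numerical values for $\eps<1$. In that range the numerical procedure of~\cite{GMS} can do better than our formulas: its tables give the constant $3.04$ in~\eqref{MainR} for $\eps=0.5$, $\gamma=\gamma_*$. We do not treat the asymptotically exact constants, which are the subject of a separate theorem in~\cite{GMS}.
\end{remark}

All of Theorem~\ref{ThMain} follows in a few lines from one inequality without parameters.

\begin{theorem}\label{ThBasic}
We have
\begin{equation}\label{Basic}
\Delta_n\le2.5\,\lambda_n(1)+0.07\,|M_n(1)|.
\end{equation}
\end{theorem}

Our general scheme is that of~\cite{Esseen,GMS}. We smooth, estimate the modulus of a characteristic function (ch.f.) by symmetrization, and split expectations at a truncation level. As in~\cite{GMS}, a universal bound for $\Delta_n$ disposes of large fractions, and smoothing is done by Prawitz's inequality for arbitrary d.f.'s~\cite{Prawitz72}. Apart from textbook facts, that inequality is the only result we use without proof.

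Two further changes make the argument short. First, we symmetrize the truncated fourth moment $\E X^2\min\{X^2,c^2\}$ itself, without passing through the tails $\E X^2\I(|X|\ge z)$. This leaves enough room to fix the smoothing parameters once and to bound all integrals in closed form. Second, we remove a phase from the ch.f. of each summand and control the remaining error by the majorant already found for the modulus. Thus we take no logarithms of ch.f.'s and need no bound on $\max_k\sigma_k$.

Section~\ref{SecSymm} contains the symmetrization inequality and Section~\ref{SecChF} the estimates for ch.f.'s. Theorems~\ref{ThBasic} and~\ref{ThMain} are proved in Section~\ref{SecProofs}.

\section{An inequality for truncated fourth moments}\label{SecSymm}

\begin{theorem}\label{ThSymm}
If $\E X=0$, $\E X^2<\infty$, and $X'$ is an independent copy of $X$, then
$$
\E(X-X')^2\min\big\{(X-X')^2,3c^2\big\}\le8\,\E X^2\min\{X^2,c^2\},\qquad c>0.
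$$
\end{theorem}

\begin{remark}
Equality holds if $X=\pm a$ with equal probabilities and $4a^2\le3c^2$. Theorem~\ref{ThSymm} takes the place of the inequalities for the tails of $X-X'$ used in~\cite{Esseen,Rozovskii} and~\cite[Theorem~3]{GMS}.
\end{remark}

\begin{proof}
By scaling, let $c=2$. We claim that the odd function $\chi(x)\coloneqq x\min\{x^2,4\}$ satisfies
\begin{equation}\label{Slope}
\frac{\chi(x)-\chi(y)}{x-y}\ge\min\Big\{\frac{(x-y)^2}4,\,3\Big\},\qquad x>y.
\end{equation}
If $x,y\in[-2,2]$, the quotient equals $x^2+xy+y^2\ge(x-y)^2/4$. Otherwise we may assume that $x>2$, replacing $(x,y)$ by $(-y,-x)$ if necessary. The function $\chi(u)-3u$ equals $u$ for $|u|\ge2$, and equals $2-(2-u)(1+u)^2\le2$ for $|u|\le2$. Therefore $\chi(y)-3y\le\max\{y,2\}<x=\chi(x)-3x$, and the quotient exceeds~$3$.

By~\eqref{Slope}, the left-hand side in the theorem is at most $4\E(X-X')(\chi(X)-\chi(X'))$. This equals $8\E X\chi(X)$, since $\E X=0$.
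\end{proof}

\section{Estimates for characteristic functions}\label{SecChF}

From now on we normalize the summands so that $B_n=1$, and for $t>0$ we write
$$
\lambda\coloneqq\lambda_n(1),\quad f_k(t)\coloneqq\E e^{itX_k},\quad \fn(t)\coloneqq\prod_{k=1}^nf_k(t),\quad
\psi(t)\coloneqq\frac1{t^2}\sum_{k=1}^n\big(1-|f_k(t)|^2\big).
$$
Note that $\lambda>0$, because $L_n(0+)=1$. By Fubini's theorem,
$$
Q(z)\coloneqq\sum_{k=1}^n\E X_k^2\min\{X_k^2,z^2\}=\int_0^z2yL_n(y)\,dy.
$$
Here $L_n(y)\le\min\{1,\lambda/y\}$ for $y\le1$, and $L_n(y)\le\lambda$ for $y\ge1$. Integrating and using $2z\le1+z^2$, we get
\begin{equation}\label{Q}
Q(z)\le\lambda(1+z^2)\quad\text{for }z>0,\qquad Q(z)\le2\lambda z-\lambda^2\quad\text{for }\lambda\le z\le1.
\end{equation}

\subsection{Estimation of $|\fn(t)|$}

We need two members of Prawitz's family of quartic bounds for the cosine~\cite{Prawitz91}, which is used in full in~\cite{GMS}. Both have immediate proofs.

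\begin{lemma}\label{LemCos}
For $(\alpha,c)=(1,2)$ and for $(\alpha,c)=\big(8/\pi^2,\pi\sqrt{2/3}\,\big)$,
$$
1-\cos x\ge\frac{\alpha x^2}2\Big(1-\frac{\min\{x^2,3c^2\}}{3c^2}\Big),\qquad x\in\R.
$$
\end{lemma}

\begin{proof}
The right-hand side vanishes for $x^2\ge3c^2$, so let $x^2<3c^2$. For the first pair the claim is the Taylor bound $1-\cos x\ge x^2/2-x^4/24$. For the second it reads $\cos^2(x/2)\le(1-x^2/\pi^2)^2$ for $x^2<2\pi^2$. This follows from Euler's product $\cos(x/2)=\prod_{j\ge1}\big(1-x^2/((2j-1)\pi)^2\big)$, whose factors with $j\ge2$ lie in $[0,1]$.
\end{proof}

\begin{theorem}\label{ThModulus}
{\rm(i)} For every $t>0$,
$$
|\fn(t)|\le e^{-\psi(t)t^2/2}\qquad\text{and}\qquad 0\le1-\psi(t)\le\lambda(t^2+4)/3.
$$

{\rm(ii)} If $\lambda\le0.232$, then $\psi(t)\ge0.36$ for $0<\lambda t\le0.6$, and $t^2\psi(t)\ge0.13/\lambda^2$ for $0.6\le\lambda t\le1$.
\end{theorem}

\begin{proof}
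The bound for $|\fn|$ follows from $|f_k|^2\le\exp\{|f_k|^2-1\}$. Let $D_k\coloneqq X_k-X_k'$, where $X_k'$ is an independent copy of $X_k$. Then $1-|f_k(t)|^2=\E(1-\cos tD_k)$ and $\sum_k\E D_k^2=2$, so $\psi(t)\le1$. For either pair $(\alpha,c)$, Lemma~\ref{LemCos} and Theorem~\ref{ThSymm}, the latter with $c/t$ in place of $c$, give
\begin{equation}\label{Psi}
\psi(t)\ge\alpha-\frac{\alpha t^2}{6c^2}\sum_{k=1}^n\E D_k^2\min\Big\{D_k^2,\frac{3c^2}{t^2}\Big\}\ge\alpha\Big(1-\frac{4t^2Q(c/t)}{3c^2}\Big).
\end{equation}
The first pair and the first bound in~\eqref{Q} complete the proof of (i).

For (ii) take the second pair, so that $\alpha>0.81$ and $2.565<c<2.566$. Let $s\coloneqq\lambda t\in[0.6,1]$. Since $0.232\,c<0.6$, we have $\lambda\le c/t\le1$, and~\eqref{Q} gives $t^2Q(c/t)\le2cs-s^2$. Hence the right-hand side of~\eqref{Psi} is at least
$$
\alpha\Big(1-\frac{2s}c\Big)\Big(1-\frac{2s}{3c}\Big)\ge p(s)\coloneqq0.81(1-0.78s)(1-0.26s).
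$$
We have $p(0.6)>0.363$ and $p(1)>0.131$. The function $s^2p(s)$ is log-concave on $[0.6,1]$, being a product of positive linear factors. It exceeds $0.13$ at both endpoints and hence on the whole interval, which proves the second claim of (ii).

Finally, $t^2Q(c/t)=\sum_k\E X_k^2\min\{t^2X_k^2,c^2\}$ is non-decreasing in $t$. Thus for $t\le0.6/\lambda$ the right-hand side of~\eqref{Psi} is at least its value at $t=0.6/\lambda$, and so at least $p(0.6)>0.36$.
\end{proof}

\subsection{Estimation of $|\fn(t)-e^{-t^2/2}|$}

The first inequality below is a bound for a Weierstrass factor, of the kind familiar from the theory of regularized determinants (see~\cite{Simon}). The second is classical.

\begin{lemma}\label{LemElem}
For $w\in\mathbb C$ and $u\in\R$,
$$
|(1+w)e^{-w}-1|\le\sqrt e\,\big(e^{|w|^2/2}-1\big),\qquad |u-\sin u|\le u^2/\pi.
$$
\end{lemma}

\begin{proof}
Since $r\le(1+r^2)/2$,
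$$
|(1+w)e^{-w}-1|=\Big|\int_0^w\zeta e^{-\zeta}d\zeta\Big|\le\int_0^{|w|}re^{(1+r^2)/2}dr=\sqrt e\,\big(e^{|w|^2/2}-1\big).
$$
The second claim amounts to $\sin u\ge u(\pi-u)/\pi$ for $u\ge0$. On $[0,\pi/2]$ it holds because $u-\sin u\le u^3/6\le u^2/\pi$. It extends to $[\pi/2,\pi]$ by the symmetry $u\mapsto\pi-u$. For $u\ge\pi$ it follows from $\sin u\ge\pi-u$.
\end{proof}

\begin{theorem}\label{ThDiff}
For every $t>0$,
$$
\big|\fn(t)-e^{-t^2/2}\big|\le\sqrt e\,\big(e^{-\psi(t)t^2/2}-e^{-t^2/2}\big)+\Big(\frac{|M_n(1)|\,t^3}6+\frac{\lambda t^5}{60}+\frac{\lambda t^2}\pi\Big)e^{-t^2/2}.
$$
\end{theorem}

\begin{proof}
Fix $t$, write $w_k\coloneqq f_k(t)-1=-a_k+ib_k$ with real $a_k,b_k$, and put
$$
v_k\coloneqq f_k(t)e^{-ib_k}=e^{-a_k}(1+w_k)e^{-w_k},\qquad
h_k\coloneqq e^{(|f_k(t)|^2-1)/2}=e^{-a_k}e^{|w_k|^2/2},\qquad
g_k\coloneqq e^{-\sigma_k^2t^2/2}.
$$
Then $|v_k|\le h_k$. Also $g_k\le e^{-a_k}$, because $a_k=\E(1-\cos tX_k)\le\sigma_k^2t^2/2$. By Lemma~\ref{LemElem},
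$$
|v_k-g_k|\le\sqrt e\,(h_k-e^{-a_k})+(e^{-a_k}-g_k)\le\sqrt e\,(h_k-g_k).
$$
Telescoping carries this over to the products with the same factor $\sqrt e$:
$$
\Big|\prod_kv_k-\prod_kg_k\Big|\le\sqrt e\sum_k(h_k-g_k)\prod_{j<k}h_j\prod_{j>k}g_j=\sqrt e\,\Big(\prod_kh_k-\prod_kg_k\Big).
$$
With $b\coloneqq\sum_kb_k$, the products of $v_k$, $h_k$, $g_k$ are $\fn(t)e^{-ib}$, $e^{-\psi(t)t^2/2}$, $e^{-t^2/2}$, respectively. As $|e^{ib}-1|\le|b|$, we obtain
$$
\big|\fn(t)-e^{-t^2/2}\big|\le\sqrt e\,\big(e^{-\psi(t)t^2/2}-e^{-t^2/2}\big)+|b|\,e^{-t^2/2}.
$$

It remains to bound $b=\sum_k\E(\sin tX_k-tX_k)$. On the event $\{|X_k|<1\}$ we use $|\sin u-u+u^3/6|\le|u|^5/120$ and $|X_k|^5\le X_k^4$. On its complement we use Lemma~\ref{LemElem}. This gives
$$
|b|\le\frac{t^3}6|M_n(1)|+\frac{t^5}{120}Q(1)+\frac{t^2}\pi L_n(1),
$$
where $Q(1)\le2\lambda$ by~\eqref{Q} and $L_n(1)\le\lambda$.
\end{proof}

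\section{Proofs of the main results}\label{SecProofs}

A rough form of the known bound $\Delta_n\le0.5409\ldots$ (see~\cite{BR}) is enough for us.

\begin{lemma}\label{LemTrivial}
We always have $\Delta_n\le0.58$.
\end{lemma}

\begin{proof}
For $x\ge0$, both $\Prob(S_n\ge x)$ and $\Prob(S_n<-x)$ lie in $[0,(1+x^2)^{-1}]$ by Cantelli's inequality, and $0\le\Phi(-x)\le1/2$. So it suffices to bound $(1+x^2)^{-1}-\Phi(-x)$ from above. For $x\ge1$ it is at most $1/2$. For $0\le x\le1$ it is at most $(1-x^2/2)-(1/2-0.4x)\le0.58$.
\end{proof}

\begin{lemma}[Prawitz~\cite{Prawitz72}]\label{LemPrawitz}
Let $F$ be any d.f., $f$ its ch.f., and $0<T_0\le T_1$. Then $\sup_x|F(x)-\Phi(x)|\le I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\frac2{T_1}\int_0^{T_0}\Big|K\Big(\frac t{T_1}\Big)\Big|\,\big|f(t)-e^{-t^2/2}\big|\,dt,&
I_2&=\frac2{T_1}\int_{T_0}^{T_1}\Big|K\Big(\frac t{T_1}\Big)\Big|\,|f(t)|\,dt,\\
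I_3&=\frac2{T_1}\int_0^{T_0}\Big|K\Big(\frac t{T_1}\Big)-\frac{iT_1}{2\pi t}\Big|\,e^{-t^2/2}dt,&
I_4&=\frac1\pi\int_{T_0}^\infty e^{-t^2/2}\,\frac{dt}t.
\end{align*}
The kernel $K(s)\coloneqq\frac12(1-s)+\frac i2\big((1-s)\cot\pi s+\frac1\pi\big)$ satisfies, for $0<s<1$,
$$
2|K(s)|\le\frac{1.0253}{\pi s},\qquad 2\Big|K(s)-\frac i{2\pi s}\Big|\le q(s)\coloneqq1-s+\frac{\pi^2s^2}{18}.
$$
\end{lemma}

\subsection{The case $\eps=1$ and the proof of Theorem~\ref{ThBasic}}

If $\lambda>0.232$, then $2.5\lambda>0.58$ and Lemma~\ref{LemTrivial} gives~\eqref{Basic}. So let $\lambda\le0.232$. We apply Lemma~\ref{LemPrawitz} to $f=\fn$ with
$$
T_0\coloneqq0.6/\lambda,\qquad T_1\coloneqq1/\lambda,
$$
and use $1.0253/\pi<0.3264$ and $\ln\frac53<0.511$. Recall that $\int_0^\infty t^me^{-t^2/2}dt$ equals $\sqrt{\pi/2}$, $1$, $\sqrt{\pi/2}$, $3\sqrt{\pi/2}$ for $m=0,1,2,4$, respectively.

\smallskip
\emph{The integral $I_1$.} For $t\le T_0$ we have $0.36\le\psi(t)\le1$ by Theorem~\ref{ThModulus}. The convex function $y\mapsto e^{-yt^2/2}$ lies below its chord on $[0.36,1]$, so
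$$
e^{-\psi(t)t^2/2}-e^{-t^2/2}\le\frac{1-\psi(t)}{0.64}\big(e^{-0.18t^2}-e^{-t^2/2}\big)\le\lambda\,\frac{t^2+4}{1.92}\big(e^{-0.18t^2}-e^{-t^2/2}\big).
$$
Direct integration and Frullani's formula give
$$
\int_0^\infty\frac{t^2+4}{1.92}\big(e^{-0.18t^2}-e^{-t^2/2}\big)\frac{dt}t=\frac1{1.92}\Big(\frac{16}9+4\ln\frac53\Big)<2.
$$
Hence, by Theorem~\ref{ThDiff},
\begin{align*}
I_1&\le0.3264\bigg[\Big(2\sqrt e+\frac1{20}\sqrt{\frac\pi2}+\frac1\pi\Big)\lambda+\frac16\sqrt{\frac\pi2}\,|M_n(1)|\bigg]\\
&\le0.3264\big[(3.298+0.063+0.319)\lambda+0.209\,|M_n(1)|\big]\le1.202\,\lambda+0.07\,|M_n(1)|.
\end{align*}

\emph{The integral $I_2$.} On $[T_0,T_1]$ we have $|\fn(t)|\le e^{-0.065/\lambda^2}$ by Theorem~\ref{ThModulus}. Since $e^{-x}\le1/(ex)$ for $x>0$,
$$
I_2\le0.3264\,e^{-0.065/\lambda^2}\ln\frac53\le\frac{0.3264\cdot0.511}{0.065\,e}\,\lambda^2\le\lambda^2.
$$

\emph{The integrals $I_3$ and $I_4$.} The minimum of $q$ on $\R$ is $1-9/(2\pi^2)>0.54>1/(0.6\pi)$. Therefore $1/(\pi t)\le\lambda q(\lambda t)$ for $t\ge T_0$, and
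$$
I_3+I_4\le\lambda\int_0^\infty q(\lambda t)e^{-t^2/2}dt=\sqrt{\frac\pi2}\,\lambda-\lambda^2+\frac{\pi^2}{18}\sqrt{\frac\pi2}\,\lambda^3\le1.254\,\lambda-\lambda^2+0.688\,\lambda^3.
$$

When the three bounds are added, the terms in $\lambda^2$ cancel. As $0.688\cdot0.232^2<0.04$,
$$
\Delta_n\le(1.202+1.254+0.04)\lambda+0.07\,|M_n(1)|\le2.5\,\lambda+0.07\,|M_n(1)|.
$$
This proves Theorem~\ref{ThBasic}.\qed

\subsection{The case of arbitrary $\eps$ and the proof of Theorem~\ref{ThMain}}

Put $\ell\coloneqq\lambda_n(\eps)$. By definition, $\ell\le\es^3(\eps,\gamma)$, and $\gamma|M_n(z)|\le\es^3(\eps,\gamma)$ for every finite $z\in(0,\eps]$.

Let $\eps\ge1$. Then $\lambda\le\ell$, so~\eqref{Basic} gives~\eqref{MainE} at once. For finite $\eps$ we have $|x|\I(1\le|x|<\eps)\le\I(|x|\ge1)+\int_1^\eps\I(|x|\ge z)\,dz$, whence
$$
|M_n(1)-M_n(\eps)|\le L_n(1)+\int_1^\eps L_n(z)\,dz\le(1+\ln\eps)\,\ell.
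$$
Thus~\eqref{Basic} yields $\Delta_n\le(2.57+0.07\ln\eps)\,\ell+0.07\,|M_n(\eps)|$, which implies~\eqref{MainR}.

Let $\eps<1$. For $\eps\le z\le1$ we have $zL_n(z)\le L_n(\eps)\le\ell/\eps$, so $\lambda\le\ell/\eps$. Also $|M_n(1)-M_n(\eps)|\le L_n(\eps)\le\ell/\eps$. Thus~\eqref{Basic} yields $\Delta_n\le2.57\,\ell/\eps+0.07\,|M_n(\eps)|$, which implies both~\eqref{MainE} and~\eqref{MainR}.

Finiteness and monotonicity are clear from the formulas for $\essC$ and $\rozC$. Only Table~\ref{Tab} remains to be checked.

\subsection{Numerical results}

Every entry of Table~\ref{Tab} has $\eps\ge1$. In the first three rows $\essC=2.5+0.07/\gamma$, and
$$
0.07/0.72<0.10,\qquad 0.07/0.97<0.08,\qquad 0.07/1.43<0.05.
$$
In the other four rows $\gamma\ge0.2$, so $\rozC=2.57+0.07\ln\eps$, and
$$
\ln1=0,\qquad\ln2.12<0.8,\qquad\ln2.63<1,\qquad\ln5.39<1.7.
$$
These inequalities give the last column and complete the proof of Theorem~\ref{ThMain}.\qed

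\end{document}
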